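\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\had}{had}
\let\le\leqslant
\let\ge\geqslant

\title{On emulators, dominating sets and complete minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negami's conjecture and its extensions ask how much simpler a graph can become when it is replaced by a finite cover. Fellows asked the same of finite emulators, where neighbourhoods need only be mapped surjectively. We answer this question for complete minors, up to a constant factor: every finite emulator of a graph with a $K_k$-minor has a complete minor of order $\Omega(k)$. Equivalently, the Hadwiger number of any graph is at least linear in its domatic number.

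Both statements follow from a coloured strengthening of the Kostochka--Thomason theorem. If the vertices of a graph are coloured with $k$ colours, and the average closed neighbourhood contains all but $\delta k$ of the colours, where $1/k\le\delta\le1/2$, then the graph has a complete minor of order $\Omega\bigl(k\sqrt{\log(1/\delta)/\log k}\bigr)$. This is tight for all $k$ and $\delta$, up to the implied constant.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we say otherwise. An \emph{emulator} of a graph $G$ is a graph $\widehat G$ with a surjection $\varphi:V(\widehat G)\to V(G)$ that maps the neighbourhood of each vertex $v$ onto the neighbourhood of $\varphi(v)$. If all of these maps between neighbourhoods are bijections, then $\widehat G$ is a \emph{cover} of $G$. Every connected graph is covered by a possibly infinite tree, but finite covers are expected to retain most of the complexity of the graph below. The best-known statement of this kind is the following.

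\begin{conjecture}[Negami \cite{Negami}, 1988]\label{conj:negami}
The connected graphs with a finite planar cover are exactly those that embed in the projective plane.
\end{conjecture}

See \cite{Hlineny20} for the history of this problem and \cite{ANP} for recent work. Fellows \cite{Fellows} introduced emulators, and conjectured that a graph with a finite planar emulator has a finite planar cover. Rieck and Yamashita \cite{RY} disproved this, and many more counterexamples were found in \cite{CDHK}. Thus emulators can simplify a graph in ways that covers cannot.

Hlin\v{e}n\'y \cite{Hlineny99} extended Conjecture~\ref{conj:negami} to all non-orientable surfaces, and Bria\'nski, Davies and Tan \cite{BDT} proved an approximate form of this extension: the Euler genus of a connected graph is bounded by a function of the Euler genus of any of its finite covers. In this paper we pass from surfaces to excluded minors and from covers to emulators, and we find the correct order of growth of the corresponding function. Our estimates lose constant factors, so they do not settle the exact conjectures of Negami and Hlin\v{e}n\'y.

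The \emph{Hadwiger number} $\had(G)$ is the largest $k$ such that $G$ has a $K_k$-minor. A set of vertices is \emph{dominating} if it meets every closed neighbourhood, and the \emph{domatic number} \cite{CH} is the largest number of pairwise disjoint dominating sets. The fibres of an emulator of $K_k$ are $k$ such sets. A graph with domatic number $k$ has minimum degree at least $k-1$, so the theorem of Kostochka \cite{Kostochka} and Thomason \cite{Thomason} gives it a complete minor of order $\Omega(k/\sqrt{\log k})$. We know of no better bound in the literature, and random graphs show that none can be obtained from the degree alone.

Our main theorem determines how the logarithmic factor disappears as domination improves. Consider a colouring, not necessarily proper, of the vertices of a graph. A vertex \emph{misses} a colour if that colour does not appear in its closed neighbourhood.

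\begin{theorem}\label{thm:main}
There is a constant $c>0$ with the following property. Let $k\ge2$ be an integer and let $1/k\le\delta\le1/2$. If the vertices of a non-empty graph $G$ are coloured from a set of $k$ colours so that, on average, a vertex misses at most $\delta k$ of them, then
\[
 \had(G)\ge ck\sqrt{\frac{\log(1/\delta)}{\log k}} .
\]
\end{theorem}

The bound is best possible for every $k$ and $\delta$, apart from the value of $c$ (Proposition~\ref{prop:sharp}). The case $\delta=1/2$ is equivalent to the Kostochka--Thomason theorem, as one sees by colouring a graph of minimum degree $k$ at random. We use that theorem in our proof. At the other end of the range, the case $\delta=1/k$ gives the following.

\begin{theorem}\label{thm:domatic}
There is a constant $c>0$ such that every non-empty graph with $k$ pairwise disjoint dominating sets has a complete minor of order at least $ck$.
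\end{theorem}

Suppose now that $\varphi:V(\widehat G)\to V(G)$ defines an emulator, and let $V_1,\dots,V_k$ be the branch sets of a $K_k$-minor of $G$. Paths of $G$ can be lifted to $\widehat G$ from any preimage of their first vertex. So each component of $\widehat G[\varphi^{-1}(V_i)]$ is mapped onto $V_i$, and hence has a neighbour in $\varphi^{-1}(V_j)$ for every $j\ne i$. Contracting all these components and deleting the other vertices leaves a graph with $k$ disjoint dominating sets. Thus Theorem~\ref{thm:domatic} gives our result on emulators.

\begin{theorem}\label{thm:emulator}
There is a constant $c>0$ such that $\had(\widehat G)\ge c\had(G)$ for every graph $G$ and every finite emulator $\widehat G$ of $G$.
\end{theorem}

Drier and Linial \cite{DL} asked whether a finite cover of $K_k$ can have Hadwiger number $o(k)$; see also \cite{Fox,BCMS}. Theorem~\ref{thm:emulator} shows that not even an emulator can. Its constant cannot exceed $1/2$, because of the random double covers studied in \cite{DL}. It was recently proved that the list chromatic number is at most a constant times the Hadwiger number \cite{OpenAI,GuXu}. Together with Theorem~\ref{thm:emulator}, this implies that every graph with a finite $K_t$-minor-free emulator is $O(t)$-choosable.

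Our starting point is an idea of Duchet and Meyniel \cite{DM}, who made a dominating set connected by spending two extra vertices on each merge of its components. We do something similar for many colour classes at once, spending vertices of the other colours. In a regular graph, such as a cover of $K_k$, spending few vertices destroys few edges. In general the spent vertices may meet almost every edge, and this is the main difficulty. We therefore maintain a separator whose removal leaves small components, and merge only its vertices, adding further vertices to the process when they become needed. Either this produces a nearly complete bipartite minor, or the vertices involved form a separator of half the size and we start again.

In Section~\ref{sec:frames} we set up this iteration, state the lemma that performs one step of it, and deduce Theorem~\ref{thm:main}. That lemma is proved in Section~\ref{sec:halving}. We make no attempt to optimise constants.

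\section{Dense minors and frames}\label{sec:frames}

The only result on minors that we need for Theorem~\ref{thm:main} is the following.

\begin{theorem}[Kostochka \cite{Kostochka}, Thomason \cite{Thomason}]\label{thm:KT}
There is a constant $c_0>0$ such that every graph of average degree at least $a\ge2$ has a complete minor of order at least $c_0a/\sqrt{\log a}$.
\end{theorem}

The expression in Theorem~\ref{thm:main} comes from very dense graphs. We first give the upper bound, by the counting argument of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE}.

\begin{proposition}\label{prop:sharp}
For all sufficiently large $k$ and all $1/k\le\delta\le1/2$, some coloured graph $G$ satisfies the hypothesis of Theorem~\ref{thm:main} and has $\had(G)\le 6k\sqrt{\log(1/\delta)/\log k}$.
\end{proposition}

\begin{proof}
Give the vertices of $K_k$ distinct colours, and delete each edge independently with probability $\delta/2$. By Markov's inequality, the hypothesis holds with probability at least $1/2$.

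Let $t=\lceil 6k\sqrt{\log(1/\delta)/\log k}\,\rceil$. Among any $t$ disjoint vertex sets, at least $t/2$ have size at most $2k/t$. Two of these are non-adjacent with probability at least $(\delta/2)^{4k^2/t^2}\ge\delta^{8k^2/t^2}\ge k^{-1/4}$, independently for different pairs. So the $t$ sets are pairwise adjacent with probability at most $\exp(-\Omega(k^{7/4}/\log k))$. There are at most $(k+1)^k$ choices of $t$ disjoint non-empty sets, so the probability of a $K_t$-minor tends to zero.
\end{proof}

The matching lower bound for dense bipartite graphs follows from the usual random choice of branch sets, as in \cite{Thomason,AKS}.

\begin{lemma}\label{lem:dense}
Let $s$ be sufficiently large and let $1/s\le\gamma\le1/100$. Let $J$ be a bipartite graph with parts $X$ and $Y$ of size $s$, in which every vertex of $X$ has at most $\gamma s$ non-neighbours in $Y$. Then $\had(J)\ge\frac{s}{90}\sqrt{\log(1/\gamma)/\log s}$.
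\end{lemma}

\begin{proof}
Let $Y'$ consist of the vertices of $Y$ with at most $s/10$ non-neighbours in $X$, so that $|Y'|\ge 9s/10$. Put $r=\lceil2\sqrt{\log s/\log(1/\gamma)}\,\rceil$ and $m=\lfloor s/(12r)\rfloor$. Choose disjoint $r$-sets $X_1,\dots,X_m\subseteq X$ uniformly at random, and independently choose disjoint $r$-sets $Y_1,\dots,Y_m\subseteq Y'$ in the same way.

A given vertex of $X$ has no neighbour in $Y_i$ with probability at most $(2\gamma)^r$. Call $i$ \emph{typical} if at most $\gamma^{r/2}s$ vertices of $X$ have no neighbour in $Y_i$. Since $2(2\gamma)^r\le\gamma^{r/2}$, each $i$ is typical with probability at least $1/2$. For $j\ne i$, the probability that $i$ is typical but no edge joins $Y_i$ to $X_j$ is at most $\gamma^{r^2/2}\le s^{-2}$. Taking expectations, for some choice at least $m/2-1$ of the sets $X_i\cup Y_i$ are pairwise adjacent.

It remains to make these sets connected. Two vertices of $X$, or two vertices of $Y'$, have at least $4s/5$ common neighbours, and each vertex of $Y'$ has at least $9s/10$ neighbours. Hence any two vertices of $X\cup Y'$ are joined by a path of length at most three whose interior avoids any prescribed set of at most $s/2$ vertices. As $6rm\le s/2$, we can greedily extend the sets $X_i\cup Y_i$ to disjoint connected sets of size at most $6r$. So $\had(J)\ge m/2-1\ge s/(30r)$. This suffices, because $r\le3\sqrt{\log s/\log(1/\gamma)}$.
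\end{proof}

Our aim is to find such a graph $J$ as a minor. From now on, $n$ is a sufficiently large integer, $d$ is a real number with
\[
 n^{0.9}\le d\le10^{-6}n,\qquad\text{and}\qquad s=\lfloor n/2000\rfloor .
\]
A \emph{near-biclique} is a bipartite graph with parts $X$ and $Y$ of size $s$, in which every vertex of $X$ has at most $4d$ non-neighbours in $Y$.

A \emph{frame} is a pair $(F,R)$ of the following kind. The graph $F$ is bipartite, with parts $A(F)$ and $B(F)$ whose members we call \emph{$A$-vertices} and \emph{$B$-vertices}. The $B$-vertices are coloured from $\{1,\dots,n\}$, the $A$-vertices are uncoloured, and no $A$-vertex has two neighbours of the same colour. The \emph{separator} $R$ is a subset of $B(F)$. The components of $F-R$ are the \emph{cells}, and the \emph{size} of a cell is its number of $A$-vertices. The frame is \emph{shattered} if every cell has size at most $s$.

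Let $D(F)$ be the number of pairs $(v,i)$ such that $v$ is an $A$-vertex that misses the colour $i$. The \emph{weight} of $F$ is
\[
 w(F)=|A(F)|-|B(F)|-D(F)/d .
\]
We call a frame \emph{tidy} if
\begin{enumerate}[label=(T\arabic*),nosep]
\item every $B$-vertex has degree at least $d$;
\item every $A$-vertex misses at most $d$ colours;
\item no cell has more $B$-vertices than $A$-vertices.
\end{enumerate}

\begin{lemma}\label{lem:tidy}
For every frame $(F,R)$ there is an induced subgraph $F'$ of $F$ such that $(F',R\cap V(F'))$ is tidy and $w(F')\ge w(F)$. Each cell of the new frame is contained in a cell of the old one.
\end{lemma}

\begin{proof}
Deleting a $B$-vertex that violates (T1) lowers $|B(F)|$ by one and raises $D(F)$ by less than $d$. Deleting an $A$-vertex that violates (T2) lowers $|A(F)|$ by one and $D(F)$ by more than $d$. The $B$-vertices of a cell have all their neighbours in that cell, so deleting a cell does not raise $D(F)$; if the cell violates (T3), this raises $|A(F)|-|B(F)|$. Each of these operations increases the weight, and we apply them for as long as possible.
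\end{proof}

A shattered frame with a very small separator is easy to deal with.

\begin{lemma}\label{lem:small}
Let $(F,R)$ be a tidy shattered frame with $A(F)\ne\emptyset$ and $|A(F)|\ge n^2|R|$. Then $\had(F)\ge n/2$.
\end{lemma}

\begin{proof}
By (T2) and (T3), each $A$-vertex has at least $n-d-s\ge n/2$ neighbours in $R$. We build a minor of $F$ on the vertex set $R$, starting with no edges and considering each $A$-vertex $v$ in turn. If the neighbours of $v$ in $R$ already form a clique, we are done. Otherwise, we use the path through $v$ to add a new edge between two of them. If the first case never occurs, we obtain a minor of average degree at least $2n^2$, and Theorem~\ref{thm:KT} applies.
\end{proof}

The heart of the paper is the next lemma, which halves the separator at a small cost in weight. We postpone its proof to Section~\ref{sec:halving}.

\begin{lemma}\label{lem:halve}
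Let $(F,R)$ be a tidy shattered frame with $A(F)\ne\emptyset$. Then either $F$ has a near-biclique as a minor, or there is a shattered frame $(F',R')$ with $F'\subseteq F$ such that
\[
 |R'|\le|R|/2\qquad\text{and}\qquad w(F')\ge w(F)-|R|-10n^{-0.1}|A(F)| .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:halve}]
By decreasing $c$, we may assume that $k$ is large. The average degree of $G$ is at least $k/2-1$, so by Theorem~\ref{thm:KT} we may also assume that $\delta\le10^{-8}$. Put $n=\lfloor k/100\rfloor$ and $d=\max\{40\delta n,\,n^{0.9}\}$. Then $d$ lies in the required range, and $\log(n/d)\ge\frac1{20}\log(1/\delta)$.

Choose $n$ of the colours uniformly at random. Let $B$ be the set of vertices with a chosen colour and let $A=V(G)\setminus B$. Define a bipartite subgraph $F_0$ by keeping, for each $v\in A$ and each chosen colour that $v$ does not miss, one edge from $v$ to a vertex of that colour. The expectations of $|B|$ and $D(F_0)$ are at most $|V(G)|/100$ and $\delta n|V(G)|$. By Markov's inequality, for some choice neither exceeds three times its bound. Writing $a=|A|$, we then have $a>0$, $|B|\le a/10$ and $D(F_0)\le da/10$. Hence $w(F_0)\ge4a/5$.

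Suppose that $F_0$ has a near-biclique as a minor. We apply Lemma~\ref{lem:dense} with $\gamma=4d/s\le10^4d/n\le1/100$. Since $n/d\ge10^6$, we have $\log(1/\gamma)\ge\frac13\log(n/d)\ge\frac1{60}\log(1/\delta)$, and the theorem follows.

Otherwise, start from the frame $(F_0,B)$, which is shattered because its cells are single vertices. Apply Lemma~\ref{lem:tidy} and then Lemma~\ref{lem:halve}, and do this $r=\lceil2\log_2n\rceil$ times in all. The sizes of the separators sum to at most $2|B|\le a/5$, so the weight never falls below
\[
 \tfrac45a-\tfrac15a-10rn^{-0.1}a\ge\tfrac12a .
\]
In particular, at least $a/2$ of the $A$-vertices remain throughout. After one more application of Lemma~\ref{lem:tidy}, we have a tidy shattered frame whose separator has size at most $a/(10n^2)$. Lemma~\ref{lem:small} now gives $\had(G)\ge n/2$, which suffices since $\log(1/\delta)\le\log k$.
\end{proof}

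\section{Halving the separator}\label{sec:halving}

We now prove Lemma~\ref{lem:halve}. Fix a tidy shattered frame $(F,R)$ with $A=A(F)\ne\emptyset$. In this section, \emph{cell} always means a cell of $(F,R)$.

We first divide the colours into \emph{active} and \emph{passive} ones, and use the same words for the $B$-vertices of those colours. Active vertices will be merged into branch sets, and passive vertices will be spent on merging them. For distinct $A$-vertices $u,v$ of a cell $Q$, let $W(u,v)$ be the set of their common neighbours in $Q$. We call $Q$ \emph{balanced} if, for every $r\ge1$, every union $U$ of $r$ of its sets $W(u,v)$ contains at most $|U|/8+rn^{0.15}$ active vertices.

\begin{lemma}\label{lem:active}
The active colours can be chosen so that there are at least $n/100$ of them, at most $|R|/8$ vertices of $R$ are active, and the cells that are not balanced have total size at most $|A|/n$.
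\end{lemma}

\begin{proof}
Make each colour active independently with probability $1/64$. The first condition fails with probability $o(1)$, and the second with probability at most $1/8$.

Fix a cell $Q$ and put $M=n^{0.1}$. The vertices of $Q$ of any one colour have pairwise disjoint neighbourhoods, each of size at least $d$ and contained in $Q$. So each colour appears at most $s/d\le M$ times in $Q$. Let $U$ be a set of $B$-vertices of $Q$, with $m_i$ vertices of colour $i$, and let $Z$ be the number of active vertices in $U$. Since $e^y-1\le2y$ for $0\le y\le1$,
\[
 \mathbb E\,e^{Z/M}=\prod_{i=1}^n\Bigl(1+\frac{e^{m_i/M}-1}{64}\Bigr)\le\exp\Bigl(\frac{|U|}{32M}\Bigr).
\]
Thus $Z>|U|/8+rn^{0.15}$ with probability at most $\exp(-rn^{0.05})$. There are at most $n^{2r}$ unions of $r$ sets $W(u,v)$ in $Q$, so $Q$ fails to be balanced with probability at most $\sum_{r\ge1}n^{2r}\exp(-rn^{0.05})\le n^{-2}$. By Markov's inequality, the third condition fails with probability at most $1/n$.
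\end{proof}

Fix such a choice, and let $F_1$ be obtained from $F$ by deleting the cells that are not balanced. Then $w(F_1)\ge w(F)-|A|/n$.

We run a process in $F_1$ that maintains a set of active vertices called \emph{roots}, and a family of disjoint connected vertex sets called \emph{clusters}. The active vertices that lie in clusters are exactly the roots. Every cluster contains a root, and all its roots have the same colour. Initially the roots are the active vertices of $R$, and each forms a cluster by itself. An $A$-vertex or a passive vertex is \emph{used} if it lies in a cluster. Two distinct unused $A$-vertices are \emph{linked} if they have an unused passive common neighbour in $F_1$. We perform the following two operations, in any order, for as long as possible.

\begin{description}
\item[Merge.] Suppose that $u$ and $v$ are linked through the vertex $x$, and that $u$ and $v$ are adjacent to roots of the same colour that lie in different clusters $C$ and $C'$. Replace these two clusters by $C\cup C'\cup\{u,x,v\}$.
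\item[Promote.] Suppose that $u$ and $v$ are distinct unused $A$-vertices of the same cell, that they are not linked, and that $W(u,v)$ contains at least $n^{0.2}$ active non-roots. Make each of these vertices a root, forming a cluster by itself.
\end{description}

Each operation puts a new vertex into a cluster, so the process stops. From now on, the words \emph{root}, \emph{cluster}, \emph{used} and \emph{linked} refer to its final state, even when we work in a subgraph of $F_1$. That state has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item If two linked vertices are adjacent to roots of the same colour, then those roots lie in the same cluster.
\item Two distinct unused $A$-vertices that are not linked have fewer than $n^{0.2}$ common neighbours that are active non-roots.
\end{enumerate}
For (P2), note that an active non-root lies outside $R$, and so lies in the same cell as all its neighbours.

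Let $S$ be the set of $B$-vertices that lie in clusters, that is, the roots and the used passive vertices. This is our candidate for the new separator. Promotions allow further merges, and merges allow further promotions, so we must check that the process does not spread too far.

\begin{lemma}\label{lem:count}
We have $|S|\le|R|/2$, and at most $|R|/2$ of the $A$-vertices are used.
\end{lemma}

\begin{proof}
Let $\rho\le|R|/8$ be the initial number of roots, let $p$ be the number of promoted vertices, and let $m$ be the number of merges. Each merge lowers the number of clusters by one, so $m\le\rho+p$.

Consider a cell $Q$ in which $r\ge1$ promotions took place, and let $U$ be the union of the corresponding sets $W(u,v)$. Let $p_Q$ and $m_Q$ be the numbers of promoted vertices and of used passive vertices in $Q$. The active vertices of $U$ are exactly the promoted vertices of $Q$, and $p_Q\ge rn^{0.2}$. Every passive vertex of $U$ is used, because $u$ and $v$ were not linked at the time of their promotion. Since $Q$ is balanced,
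\[
 p_Q\le\tfrac18(p_Q+m_Q)+n^{-0.05}p_Q ,
\]
and therefore $p_Q\le m_Q/2$. Summing over the cells gives $p\le m/2$. It follows that $m\le2\rho$ and $p\le\rho$. Hence $|S|=\rho+p+m\le4\rho$, and the number of used $A$-vertices is $2m\le4\rho$.
\end{proof}

The unused neighbours of an unused passive vertex are pairwise linked. We next arrange that something close to this holds at active non-roots.

\begin{lemma}\label{lem:prune}
There is a subgraph $F'$ of $F_1$, containing no used $A$-vertex, such that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item the frame $(F',(R\cup S)\cap V(F'))$ is tidy;
\item if $x$ is an active non-root of $F'$, then each neighbour of $x$ in $F'$ is linked to all but at most $d/4$ of the other neighbours of $x$ in $F'$;
\item $w(F')\ge w(F)-|R|-10n^{-0.1}|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the used $A$-vertices from $F_1$. By Lemma~\ref{lem:count}, this lowers the weight by at most $|R|/2$. For each active non-root $x$, let $f(x)$ be the number of unordered pairs of its remaining neighbours that are not linked. By (P2), the sum of $f(x)$ over the active non-roots of any one cell is at most $n^{0.2}s^2\le n^{2.2}$. So each cell has at most $n^{0.5}$ vertices $x$ with $f(x)>n^{1.7}$. Delete all of these. Each $A$-vertex loses at most $n^{0.5}$ neighbours.

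Now, simultaneously for all remaining active non-roots $x$ and all their neighbours $v$, delete the edge $xv$ if more than $d/4$ other neighbours of $x$ are not linked to $v$. At each $x$ this deletes at most $8f(x)/d\le8n^{0.8}$ edges. By (T3) for $(F,R)$, there are at most $|A|$ such vertices $x$. The last two steps together therefore raise $D$ by at most $9n^{0.8}|A|$, and lower the weight by at most $9n^{-0.1}|A|$.

The resulting graph satisfies (b), and it satisfies (c) because $w(F_1)\ge w(F)-|A|/n$. Both properties are preserved when we apply Lemma~\ref{lem:tidy} to obtain (a).
\end{proof}

Put $R'=S\cap V(F')$. If $(F',R')$ is shattered, then by Lemmas~\ref{lem:count} and~\ref{lem:prune} it is the frame required by Lemma~\ref{lem:halve}. So we assume for the rest of the section that $F'-R'$ has a component $L$ with more than $s$ $A$-vertices, and we find a near-biclique.

Call the components of $F'-(R\cup S)$ \emph{fragments}. Each fragment lies in a cell, so it has at most $s$ $A$-vertices. By Lemma~\ref{lem:prune}(a), it has no more $B$-vertices than $A$-vertices. The vertex set of $L$ consists of whole fragments together with some unused passive vertices of $R$.

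\begin{lemma}\label{lem:H}
There is a connected induced subgraph $H$ of $L$ with between $s$ and $2s$ $A$-vertices, such that $H$ contains every fragment that it meets, and all but at most one of its $B$-vertices have degree at least $d$ in $H$.
\end{lemma}

\begin{proof}
Start with one fragment of $L$. While the current subgraph has fewer than $s$ $A$-vertices, add a vertex $x\in V(L)\cap R$ that lies outside it and is adjacent to it. Then add the fragments adjacent to $x$ one at a time, stopping as soon as there are at least $s$ $A$-vertices. A suitable $x$ always exists, since $L$ is connected and each vertex of $R$ added earlier has had all its neighbours added.

At the end there are at most $2s$ $A$-vertices. Every $B$-vertex of $H$, except possibly the last $x$, has all its $F'$-neighbours in $H$, and (T1) gives the bound on its degree.
\end{proof}

From here on, neighbours and missed colours are taken in $F'$. Call a colour \emph{clean} if it is active and appears in no fragment of $H$. At most $2s$ active colours are not clean. Suppose that $i$ is clean and that $v$ is an $A$-vertex of $H$ that does not miss $i$. The neighbour of $v$ of colour $i$ is not in the fragment of $v$, so it is an active vertex of $R\cup S$, and hence a root. We denote its cluster by $C_i(v)$.

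A colour is \emph{bad} for an $A$-vertex if that vertex misses it, and \emph{bad} for a $B$-vertex if at least half of that vertex's neighbours miss it. By (T2), at most $d$ colours are bad for each $A$-vertex, and at most $2d$ are bad for each $B$-vertex.

\begin{lemma}\label{lem:walk}
Let $u$ and $v$ be $A$-vertices joined by a walk in $H$, and let $i$ be a clean colour that is bad for no vertex of the walk. Then $C_i(u)=C_i(v)$.
\end{lemma}

\begin{proof}
It is enough to consider a walk $uxv$ with $u\ne v$. Note that $x\notin S$. If $x$ is passive, then $u$ and $v$ are linked and (P1) applies.

Otherwise $x$ is an active non-root. It lies in a fragment, so all its neighbours lie in $H$, and there are at least $d$ of them. Fewer than half of them miss $i$. By Lemma~\ref{lem:prune}(b), all but at most $d/2$ of them are equal or linked to each of $u$ and $v$. So $x$ has a neighbour $y$ that does not miss $i$ and is equal or linked to each of $u$ and $v$. By (P1), we have $C_i(u)=C_i(y)=C_i(v)$.
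\end{proof}

Every vertex on a walk may spoil a few more colours. To finish, we route all our walks through one small connected subgraph, so that nearly all the spoiled colours can be discarded at once.

\begin{lemma}\label{lem:biclique}
The graph $F$ has a near-biclique as a minor.
\end{lemma}

\begin{proof}
Choose an edge $v_0x_1$ of $H$, where $v_0$ is an $A$-vertex, and let $T$ consist of this edge. Suppose that $B$-vertices $x_1,\dots,x_j$ have been chosen. If some $B$-vertex has distance at least four from $\{x_1,\dots,x_j\}$ in $H$, then let $x_{j+1}$ be one at distance exactly four, and add to $T$ a shortest path from this set to $x_{j+1}$. Let $x_1,\dots,x_m$ be the vertices chosen when this procedure ends.

The subgraph $T$ is connected and has at most $4m$ vertices, and every $A$-vertex of $H$ is within distance three of some $x_j$. The vertices $x_j$ have pairwise disjoint neighbourhoods in $H$, so Lemma~\ref{lem:H} gives $(m-1)d\le2s$. The number of colours that are bad for some vertex of $T$ is therefore at most
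\[
 8md\le16s+8d\le17s .
\]
There are at least $n/100\ge20s$ active colours, of which at most $2s$ are not clean. So there is a set $I$ of $s$ clean colours, none of which is bad for any vertex of $T$.

Let $v$ be an $A$-vertex of $H$. There is a walk in $H$ from $v_0$ to $v$ that uses, outside $T$, at most two $A$-vertices and one $B$-vertex. At most $4d$ colours are bad for these three vertices. By Lemma~\ref{lem:walk}, $C_i(v)=C_i(v_0)$ for every other $i\in I$, and in particular $v$ has a neighbour in $C_i(v_0)$.

The $s$ clusters $C_i(v_0)$ with $i\in I$ are disjoint and connected in $F$. They contain no $A$-vertex of $H$, since those vertices are unused. Contracting these clusters and taking any $s$ of the $A$-vertices of $H$, we obtain a near-biclique.
\end{proof}

This completes the proof of Lemma~\ref{lem:halve}, and hence of Theorem~\ref{thm:main}.

\end{document}
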